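\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\calL}{\mathcal L}
\newcommand{\cl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lp}{\log^+}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Loss of weighted regularity]{Loss of weighted regularity in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We locate the points of a compact set $K\subset\C^n$ at which weighted regularity can be lost as the logarithmic growth parameter increases. Let $\wt K$ be the union of $K$ and its bounded complementary components. If $\wt K$ is locally pluriregular at a point, no bounded weight loses regularity there. If it is not, and $\wt K$ has nonempty interior, some smooth plurisubharmonic weight does. On every polynomially convex compact set with nonempty interior, a single radial weight loses regularity at all points that are not locally pluriregular, and the right parameter derivative is the Green function of a planar slice. In contrast, Alan's question on preservation of regularity has a positive answer for real-analytic extensions. We also find all functions of the parameter that occur as the defect after a regular parameter in dimension at least two.
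\end{abstract}
\maketitle

\section{Introduction and main results}

A compact set may be regular with respect to a weight at one value of the growth parameter and irregular at all larger values. We ask where this can happen, how smooth the weight can be, and how the defect can grow. In this section we recall the known results and state our answers.

Given a non-pluripolar compact set $K\subset\C^n$, a bounded function $\psi:K\to\R$, and $\delta>0$, put
\[
 V_{\delta,K,\psi}=\sup\{u:u\in\calL_\delta,\ u\le\psi\text{ on }K\},
 \qquad F_\delta=V_{\delta,K,\psi}^*,\qquad V_K=V_{1,K,0}.
\]
The Lelong classes $\calL_\delta$ and $\calL_\delta^+$ are defined in Section~\ref{sec:prelim}. The contact parameters, and the regular parameters at $a\in K$, form the sets
\begin{align*}
 \Lambda(K,\psi)&=\{\delta>0:V_{\delta,K,\psi}=\psi\text{ on }K\},\\
 \Lambda_{\reg}(a;K,\psi)&=\{\delta\in\Lambda(K,\psi):F_\delta(a)=\psi(a)\};
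\end{align*}
see \cite{Narzillaev2021,Narzillaev2026}. We denote by $R(K)$ the set of points $a\in K$ at which $K$ is locally pluriregular, that is, $V^*_{K\cap\cl B(a,r)}(a)=0$ for all $r>0$.

Suppose that $\psi$ is the restriction of a function in $\calL_\tau^+$ and that $\tau$ is regular at $a$. Alan's Open Problem~3.7 in \cite{Alan2019} asks whether every $\delta>\tau$ is then regular at $a$. Narzillaev \cite[Theorem~1.1]{Narzillaev2026} proved that, for any bounded weight with $\Lambda=\Lambda(K,\psi)\ne\varnothing$,
\begin{equation}\label{eq:trichotomy}
 \Lambda_{\reg}(a;K,\psi)\quad\text{is}\quad\varnothing,\quad\Lambda,\quad\text{or}\quad\{\min\Lambda\}.
\end{equation}
In the last case we say that $\psi$ \emph{loses regularity} at $a$. He answered Alan's question in the negative by constructing two polynomially convex sets on which a smooth weight loses regularity \cite[Theorems~1.2 and~1.3]{Narzillaev2026}.

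These results do not tell us for which pairs $(K,a)$ the last case of \eqref{eq:trichotomy} occurs. Our main theorem gives a criterion. The \emph{filled set} $\wt K$ is the complement of the unbounded component of $\C^n\setminus K$.

\begin{theorem}\label{thm:main}
Let $K\subset\C^n$, $n\ge1$, be a non-pluripolar compact set, and let $a\in K$.
\begin{enumerate}
\item If $a\in R(\wt K)$, then for every bounded weight $\psi$ the function $\delta\mapsto F_\delta(a)$ is constant on $\Lambda(K,\psi)$. In particular, no bounded weight loses regularity at $a$.
\item If $a\notin R(\wt K)$ and $\wt K$ has an interior point, then for every $\tau>0$ there is $\Psi\in C^\infty(\C^n)\cap\calL_\tau^+$ whose restriction $\psi=\Psi|_K$ satisfies
\[
 \Lambda(K,\psi)=[\tau,\infty),\qquad\Lambda_{\reg}(a;K,\psi)=\{\tau\}.
\]
\end{enumerate}
\end{theorem}

Thus, if $K$ has an interior point or disconnects $\C^n$, Alan's question has a positive answer at $a$ for all weights if and only if $\wt K$ is locally pluriregular at $a$. The interior point cannot be omitted from (ii); see the end of Section~\ref{sec:curve}. When $\wt K$ has empty interior, we do not know whether a nonsmooth weight always loses regularity at $a\notin R(\wt K)$.

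Neither $K$ nor its polynomial hull can replace $\wt K$ in the criterion. If $K$ is a sphere together with its center, then the center is not in $R(K)$, but no weight loses regularity there. If $K=\{0\}\cup\{1\le|z_1|\le2,\ 1\le|z_2|\le2\}\subset\C^2$, then $\wt K=K$, and a smooth weight loses regularity at $0$, an interior point of the polynomial hull.

The weight in (ii) is built from a rational curve and depends on $a$. For polynomially convex sets, one weight serves all points. Fix a smooth convex nondecreasing function $\chi$ on $\R$ that is constant on $(-\infty,-1]$ and equals $t$ for $t\ge0$. Put
\begin{equation}\label{eq:radial}
 \chi_s(t)=s+\chi(t-s)\ge t,\qquad
 \Psi_{\tau,p,r}(z)=\tau\chi_{\log r}(\log\norm{z-p}).
\end{equation}
Then $\Psi_{\tau,p,r}\in C^\infty(\C^n)\cap\calL_\tau^+$, and it equals $\tau\log\norm{z-p}$ outside $B(p,r)$. Up to normalization, this is the radial weight of \cite[Lemma~6.3]{Narzillaev2026}.

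\begin{theorem}\label{thm:radial}
For every compact set $K\subset\C^n$ with nonempty interior there is a pluripolar set $\Pi$ with the following property. Let $p\notin\Pi$, $\cl B(p,r)\subset\Int K$, $\tau>0$, and $\psi=\Psi_{\tau,p,r}|_K$. Then $\Lambda(K,\psi)=[\tau,\infty)$ and $F_\tau=\Psi_{\tau,p,r}$. For every $a\in K\setminus R(K)$,
\begin{equation}\label{eq:slice}
 \lim_{h\downarrow0}\frac{F_{\tau+h}(a)-\psi(a)}h=g_{K\cap\ell}(a),
\end{equation}
where $\ell$ is the complex line through $p$ and $a$, and $g_{K\cap\ell}$ is the regularized extremal function of $K\cap\ell$ in $\ell\simeq\C$. If $K$ is polynomially convex, this limit is positive, and
\[
 \Lambda_{\reg}(a;K,\psi)=
 \begin{cases}[\tau,\infty),&a\in R(K),\\ \{\tau\},&a\in K\setminus R(K).\end{cases}
\]
\end{theorem}

So \emph{every} polynomially convex compact set with nonempty interior and $R(K)\ne K$ is a counterexample to Alan's question. The two sets in \cite{Narzillaev2026} are of this kind, and \eqref{eq:slice} extends the derivative computations made for them in \cite[Theorem~6.5 and Proposition~7.3]{Narzillaev2026}.

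We next show that these smooth extensions cannot be replaced by real-analytic ones.

\begin{theorem}\label{thm:analytic}
Let $\Psi\in\calL_\tau^+$ be real-analytic on $\C^n$, let $K$ be a non-pluripolar compact set, and put $\psi=\Psi|_K$. For every $a\in K$ and $\delta\ge\tau$,
\[
 F_\delta(a)=\psi(a)\quad\Longleftrightarrow\quad a\in R(K).
\]
In particular, regularity at $\tau$ implies regularity at every larger parameter.
\end{theorem}

This equivalence was known under strict plurisubharmonicity, assumed on $\C^n$ by Sadullaev \cite[Theorem~2.4]{Sadullaev2016}, on a ball containing $K$ by Alan \cite[Theorem~3.14]{Alan2019}, and near $a$ by Narzillaev \cite[Theorem~4.2]{Narzillaev2026}. Related results for positive forms on compact manifolds are due to Nguyen \cite{Nguyen} and Ahn \cite{Ahn}. In Theorem~\ref{thm:analytic} the Levi form may vanish at $a$. The proof rests on theorems of Diederich--Forn\ae ss and Catlin.

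Our last result describes the defect itself.

\begin{theorem}\label{thm:defect}
Let $n\ge2$, $\tau>0$, and $d:[0,\infty)\to\R$. The following are equivalent.
\begin{enumerate}
\item There are a non-pluripolar compact set $K\subset\C^n$, a bounded weight $\psi$, and $a\in K$ such that $\tau\in\Lambda_{\reg}(a;K,\psi)$ and $F_{\tau+h}(a)-\psi(a)=d(h)$ for all $h\ge0$.
\item The function $d$ is concave, and there are constants $0\le\sigma\le\beta$ and $C\ge0$ such that
\[
 \sigma h\le d(h)\le\min\{\beta h,\ \sigma h+C\}\qquad(h\ge0).
\]
\end{enumerate}
In \textup{(i)} one can take $K$ to be the closure of an open set and $\psi$ to be of the form \eqref{eq:radial}.
\end{theorem}

That (i) implies (ii) is proved in \cite[Lemma~3.1 and Proposition~3.2]{Narzillaev2026}, with $\sigma=V_K^*(a)$. We prove the converse, which shows that the estimates behind \eqref{eq:trichotomy} are the only restrictions on the defect. The sets we use for this are not required to be polynomially convex.

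Section~\ref{sec:prelim} contains standard facts and three lemmas. Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:filled}, Theorem~\ref{thm:radial} in Section~\ref{sec:radial}, and Theorem~\ref{thm:main}(ii) in Section~\ref{sec:curve}. Sections~\ref{sec:analytic} and~\ref{sec:defect} prove Theorems~\ref{thm:analytic} and~\ref{thm:defect}.

\section{Preliminaries}\label{sec:prelim}

We first list the classical results that we use. We then prove the basic upper and lower estimates for $F_\delta$.

The class $\calL_\delta$ consists of the plurisubharmonic functions $u\not\equiv-\infty$ on $\C^n$ for which $u-\delta\lp\norm z$ is bounded above, and $\calL_\delta^+$ of those for which it is bounded. We write $B(a,r)$ for open balls, $\D$ for the unit disk, and q.e.\ for ``outside a pluripolar set''. The function $F_\delta$ is nondecreasing in $\delta$. If $\psi$ is the restriction of a function in $\calL_\tau$, then $[\tau,\infty)\subset\Lambda(K,\psi)$.

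The following facts are in \cite{BedfordTaylor1982} and \cite[Sections~2.9, 4.7, and~5.2]{Klimek1991}. We have $F_\delta\in\calL_\delta^+$ and $F_\delta=V_{\delta,K,\psi}$ q.e., while $V_E^*\equiv+\infty$ for pluripolar $E$. Every pluripolar set lies in $\{v=-\infty\}$ for some $v\in\calL_1$. Using the competitors $(1-\varepsilon)u+\varepsilon(v-C)$, one obtains
\begin{equation}\label{eq:qe}
 u\in\calL_\delta,\quad u\le\psi\text{ q.e. on }K
 \quad\Longrightarrow\quad u\le F_\delta\text{ on }\C^n.
\end{equation}
Let $U$ be open, let $u_0$ be plurisubharmonic on $\C^n$, and let $u$ be plurisubharmonic near $\cl U$ with $u\le u_0$ on $\partial U$. Then the function equal to $\max\{u,u_0\}$ on $U$ and to $u_0$ elsewhere is plurisubharmonic. We say that it is obtained by \emph{gluing $u$ to $u_0$ on $U$}.

The set $K\setminus R(K)$ is pluripolar, because it is covered by the pluripolar sets $K\cap B\cap\{V_{K\cap\cl B}^*>0\}$, where $B$ runs over the balls with rational center and radius. We fix $v_K\in\calL_1$ such that
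\[
 K\setminus R(K)\subset\Pi(K):=\{v_K=-\infty\}.
\]

From planar potential theory \cite[Chapters~3--5]{Ransford1995} we need four facts.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Let $W\subset\C$ be open with nonpolar complement. If $\varphi$ is subharmonic and bounded above on $W$, and $\limsup\varphi\le0$ at every finite boundary point outside a polar set, then $\varphi\le0$.
\item Polar sets are thin at every point, and thinness at a point is preserved by finite unions. A set that is thin at $\zeta_0$ misses arbitrarily small circles centered at $\zeta_0$. The means of a subharmonic function over these circles tend to its value at $\zeta_0$.
\item If a nonpolar compact set $E$ has connected complement and is thin at $\zeta_0\in E$, then $V_E^*(\zeta_0)>0$.
\item (Evans) A nonempty compact polar set carries a probability measure whose logarithmic potential equals $-\infty$ exactly on that set.
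\end{enumerate}

The first lemma is the usual upper estimate; compare \cite[Lemma~4.1]{Narzillaev2026}.

\begin{lemma}\label{lem:upper}
Let $L$ be compact, $a\in R(L)$, and let $H:\C^n\to\R$ be upper semicontinuous. If $V$ is the supremum of a family of functions $u\in\calL_\delta$ with $u\le H$ on $L$, then $V^*(a)\le H(a)$.
\end{lemma}
\begin{proof}
For each $r>0$ we have $V\le\sup_{\cl B(a,r)}H+\delta V_{L\cap\cl B(a,r)}$. Regularize at $a$ and let $r\downarrow0$.
\end{proof}

The barrier in the second lemma is also classical \cite[Section~4.8]{Klimek1991}. We include a proof.

\begin{lemma}\label{lem:barrier}
Let $a\in K\setminus R(K)$.
\begin{enumerate}
\item There is $v\in\calL_1$ with $v(a)>-\infty$ such that, for every $M$, we have $v\le-M$ at all points of $R(K)$ sufficiently close to $a$.
\item Let $\gamma$ be a holomorphic map from a neighborhood of $0\in\C$ to $\C^n$ with $\gamma(0)=a$. If $\gamma^{-1}(\Pi(K))$ is polar, then $\gamma^{-1}(K)$ is thin at $0$.
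\end{enumerate}
\end{lemma}
\begin{proof}
Choose a ball $B$ centered at $a$ such that $u=V_{K\cap\cl B}^*$ satisfies $c=u(a)>0$. If $K\cap\cl B$ is pluripolar, then $R(K)\cap B=\varnothing$ and we take $v=0$. Otherwise $u\in\calL_1$ and $u=0$ on $R(K)\cap B$.

For $j\ge1$, choose $\rho_j\in(0,1)$ with $u\le c+2^{-j}$ on $\cl B(a,\rho_j)$, and put $A_j=2^{-j}/(1-\log\rho_j)$. Let $u_j$ be obtained by gluing $u-c-2^{-j}$ to $A_j\log(\norm{z-a}/\rho_j)$ on $B(a,\rho_j)$. Then
\[
 u_j(a)=-2^{-j},\qquad u_j(z)\le2^{-j}(1+\lp\norm{z-a}),
\]
and $u_j\le-c$ on $R(K)$ near $a$. Hence $v=\sum_ju_j$ satisfies (i).

The subharmonic function $v\circ\gamma$ shows that $\gamma^{-1}(R(K))$ is thin at $0$. The rest of $\gamma^{-1}(K)$ is polar, so (P2) gives (ii).
\end{proof}

The third lemma is a general form of the gap argument in the proof of \cite[Theorem~6.5]{Narzillaev2026}.

\begin{lemma}\label{lem:gap}
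Let $\Psi$ be continuous on $\C^n$, $\psi=\Psi|_K$, and $a\in K$. Let $u_0\in\calL_\tau$ satisfy $u_0\le\Psi$ and $u_0(a)=\Psi(a)$, and put $Z=K\cap\{u_0=\Psi\}$. Suppose that $G\in\calL_1$ and that, for some open set $B$,
\[
 G\le0\text{ on }R(K)\cap B,\qquad G<0\text{ on }Z\setminus B.
\]
Then $F_{\tau+h}(a)\ge\psi(a)+hG(a)$ for all sufficiently small $h>0$.
\end{lemma}
\begin{proof}
The open set $U=B\cup\{G<0\}$ contains $Z$, and $u_0+hG\le\Psi$ on $R(K)\cap U$ for all $h>0$. On the compact set $K\setminus U$, the function $u_0-\Psi$ is upper semicontinuous and negative, hence bounded above by a negative constant. Since $G$ is bounded above there, $u_0+hG\le\Psi$ on all of $R(K)$ when $h$ is small. Now apply \eqref{eq:qe}.
\end{proof}

\section{The filled set}\label{sec:filled}

Gluing on the bounded components of $\C^n\setminus K$ proves the first half of the main theorem. Gluing on the unbounded component reduces the second half to the case $K=\wt K$.

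\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $\tau<\delta$ belong to $\Lambda(K,\psi)$, and let $u\in\calL_\delta$ satisfy $u\le\psi$ on $K$. Contact at $\tau$ gives
\[
 u\le\psi=V_{\tau,K,\psi}\le F_\tau\quad\text{on }K.
\]
The set $\wt K\setminus K$ is open and bounded, and its boundary lies in $K$. We may therefore glue $u$ to $F_\tau$ on it. The resulting function belongs to $\calL_\tau$ and equals $F_\tau$ on $K$, so it equals $\psi$ q.e.\ on $K$. By \eqref{eq:qe} it is at most $F_\tau$. Hence $u\le F_\tau$ on $\wt K$.

Lemma~\ref{lem:upper}, with $L=\wt K$ and $H=F_\tau$, now gives $F_\delta(a)\le F_\tau(a)$. The opposite inequality holds by monotonicity.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $a\in K\setminus R(\wt K)$, and let $\Psi\in\calL_\tau$ be continuous and finite. Then $V_{\delta,K,\Psi}^*(a)=V_{\delta,\wt K,\Psi}^*(a)$ for all $\delta\ge\tau$.
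\end{lemma}
\begin{proof}
Put $D=\C^n\setminus\wt K$, so that $\partial D\subset K$. If $u\in\calL_\delta$ and $u\le\Psi$ on $K$, gluing $u$ to $\Psi$ on $D$ gives a competitor for $\wt K$. Thus the two envelopes, and their regularizations, agree on $D$. Take a complex line through $a$ that is not contained in $\Pi(\wt K)$. By Lemma~\ref{lem:barrier}(ii) and (P2), it contains arbitrarily small circles centered at $a$ that lie in $D$. Taking means over these circles gives equality at $a$.
\end{proof}

\section{A radial weight}\label{sec:radial}

We prove Theorem~\ref{thm:radial} with $\Pi=\Pi(K)$. The point of this choice is that every line through $p$ meets $K\setminus R(K)$ in a polar set. The initial envelope and the upper bound are found as in \cite[Section~6]{Narzillaev2026}. For the lower bound, the barrier of Lemma~\ref{lem:barrier} replaces the explicit geometry used there.

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
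Assume that $p=0$, and write $\Psi=\Psi_{\tau,0,r}$. A competitor $u\in\calL_\delta$ is at most $\tau\log r$ on $\cl B(0,r)$, so
\[
 u(z)\le\tau\log r+\delta\lp(\norm z/r).
\]
For $\delta=\tau$ this gives $u\le\Psi$ outside the ball, and inside the ball $u\le\Psi$ by assumption. As $\Psi$ is itself a competitor, $V_{\tau,K,\psi}=F_\tau=\Psi$. For $\delta<\tau$ the same bound excludes contact at the points of $K\setminus\cl B(0,r)$. Hence $\Lambda(K,\psi)=[\tau,\infty)$. By Lemma~\ref{lem:upper},
\begin{equation}\label{eq:onR}
 F_\delta=\Psi\quad\text{on }R(K)\qquad(\delta\ge\tau).
\end{equation}

Fix $a\in K\setminus R(K)$. It is not an interior point, so $\norm a>r$. After a unitary change of coordinates, $\ell$ is the $z_1$-axis and $a=(a_1,0)$. Put
\[
 E=\{\zeta:(\zeta,0)\in K\},\qquad
 E_0=\{\zeta\in E:(\zeta,0)\notin R(K)\},\qquad g=V_E^*.
\]
Since $v_K(0)>-\infty$, the set $\ell\cap\Pi(K)$ is polar in $\ell$. In particular, $E_0$ is polar.

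\emph{The upper bound.}
For $h>0$, the function
\[
 \varphi(\zeta)=F_{\tau+h}(\zeta,0)-\Psi(\zeta,0)-hg(\zeta)
\]
is bounded above. It is subharmonic on $\C\setminus E$, where the last two terms are harmonic. At each point of $E\setminus E_0$, its value and its upper limit are nonpositive, by \eqref{eq:onR}, upper semicontinuity of $F_{\tau+h}$, and $g\ge0$. By (P1), $\varphi\le0$ on $\C\setminus E_0$. An inequality between subharmonic functions that holds almost everywhere holds everywhere. Therefore
\[
 F_{\tau+h}(a)\le\psi(a)+hg(a_1).
\]

\emph{The lower bound.}
The sets $P_j=\{\zeta\in E:g(\zeta)\ge1/j,\ |\zeta-a_1|\ge1/j\}$ are compact and polar. Sum their Evans potentials (P4) with sufficiently small positive coefficients, and subtract a constant. This gives $s\in\calL_1(\C)$ with
\[
 s(a_1)>-\infty,\qquad s<0\text{ on }E,\qquad
 s=-\infty\text{ on }\{\zeta\in E\setminus\{a_1\}:g(\zeta)>0\}.
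\]
Take $v$ from Lemma~\ref{lem:barrier}, normalized so that $v\le0$ on $K$. For $0<\varepsilon<1/2$, put
\[
 G(z)=(1-2\varepsilon)g(z_1)+\varepsilon s(z_1)+\varepsilon v(z)\in\calL_1.
\]
Then $G<0$ on $(K\cap\ell)\setminus\{a\}$, and $G\le0$ on $R(K)\cap B$ for a small ball $B$ centered at $a$. The function $u_0=\tau\log|z_1|$ is at most $\Psi$, with equality at $a$ and strict inequality off $\ell$. Lemma~\ref{lem:gap} gives
\[
 \liminf_{h\downarrow0}\frac{F_{\tau+h}(a)-\psi(a)}h\ge G(a).
\]
As $\varepsilon\downarrow0$, the right side tends to $g(a_1)$. This proves \eqref{eq:slice}.

If $K$ is polynomially convex, then so is $E$, and $\C\setminus E$ is connected. By Lemma~\ref{lem:barrier}(ii), $E$ is thin at $a_1$, so $g(a_1)>0$ by (P3). Monotonicity then gives $F_\delta(a)>\psi(a)$ for every $\delta>\tau$. Together with \eqref{eq:onR}, this proves the last assertion.
\end{proof}

\section{A rational curve}\label{sec:curve}

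Without polynomial convexity, $K$ may separate $a$ from infinity on every line joining $a$ to an interior point. We replace the line by a rational curve on which this does not happen. We then construct a polynomial that localizes the barrier on the curve, and a weight adapted to the curve.

In the next two lemmas we assume that $n\ge2$, $K=\wt K$, $\Int K\ne\varnothing$, and $a\in K\setminus R(K)$. We choose coordinates so that
\[
 0\in\Int K\setminus\Pi(K),\qquad a_1\ne0.
\]
By Lemma~\ref{lem:barrier} there are $v\in\calL_1$ and a ball $B\subset\{z_1\ne0\}$ centered at $a$ such that
\begin{equation}\label{eq:v}
 v(a)=1,\qquad v\le0\quad\text{on }R(K)\cap B.
\end{equation}

\subsection{The curve}

Let $\widehat\C$ be the Riemann sphere.

\begin{lemma}\label{lem:curve}
There are polynomials $q_1,\dots,q_n$ in one variable such that the rational map
\[
 \gamma=(1/q_1,\ q_2/q_1,\ \dots,\ q_n/q_1)
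\]
has the following properties:
\begin{enumerate}
\item $\gamma(\infty)=0$;
\item $\gamma^{-1}(a)=\{0\}$ and $\gamma'(0)\ne0$;
\item $\gamma(\cl\D)\subset B$, and $\partial\D$ lies in a component $O$ of $\widehat\C\setminus\gamma^{-1}(K)$ that contains a zero of $q_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The line through $0$ and $a$ is not contained in $\Pi(K)$. By Lemma~\ref{lem:barrier}(ii) and (P2), there is $\varepsilon>0$ such that $\gamma_0(\zeta)=(1+\varepsilon\zeta)a$ maps $\cl\D$ into $B$ and $\partial\D$ into $\C^n\setminus K$. The domain $\C^n\setminus K$ remains connected when the hyperplane $\{z_1=0\}$ is removed. We can therefore extend $\gamma_0|_{\cl\D}$ continuously to $S=\cl\D\cup[1,2]$ so that
\[
 \gamma_0([1,2])\subset\C^n\setminus(K\cup\{z_1=0\}),\qquad
 \norm{\gamma_0(2)}>\max_K\norm z.
\]

The map $T(z)=(1/z_1,z_2/z_1,\dots,z_n/z_1)$ is a holomorphic involution of $\{z_1\ne0\}$. By Mergelyan's theorem, $(T(\gamma_0(\zeta))-T(a))/\zeta$ can be approximated uniformly on $S$ by a polynomial map $b=(b_1,\dots,b_n)$. We make three arbitrarily small changes. Adding a constant to $b_2$ gives $b_2\not\equiv0$. Adding a monomial to $b_1$ gives $\deg b_1>\deg b_j$ for $j\ge2$. Adding a constant to $b_1$ then ensures that $b_1$ and $b_2$ have no common zero.

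Put $q(\zeta)=T(a)+\zeta b(\zeta)$ and $\gamma=T\circ q$. The degree condition gives (i). Since $b$ has no zeros, (ii) holds. If the approximation is close enough, then $\gamma(\cl\D)\subset B$, the connected set $\partial\D\cup[1,2]$ misses $\gamma^{-1}(K)$, and $\norm{\gamma(2)}>\max_K\norm z$. Let $O$ be the component containing $\partial\D\cup[1,2]$. Since $\gamma(\partial O)\subset K$, the maximum principle shows that $\gamma$ has a pole in $O$. This proves (iii).
\end{proof}

Put $\Sigma=\widehat\C\setminus\{q_1=0\}$ and $X=\gamma(\Sigma)\subset\C^n$.

\begin{lemma}\label{lem:polynomial}
For every $\eta>0$ there is a polynomial $f$ on $\C^n$ such that
\[
 |f(a)-1|<\eta,\qquad |f|<1+\eta\text{ on }K\cap X,\qquad
 |f|<\eta\text{ on }(K\cap X)\setminus B.
\]
\end{lemma}
\begin{proof}
The curve $X$ may be singular, so we first find a universal denominator that does not vanish at $a$. Let $\mathcal B$ be the ring of rational functions without poles in $\Sigma$. Let $\mathcal A\subset\mathcal B$ consist of the functions $f\circ\gamma$ with $f$ a polynomial, and let $\mathfrak m\subset\mathcal A$ be the ideal given by $f(a)=0$. Division with remainder by $q_1$ shows that $1$ and the functions $\zeta^i/q_1$, $0\le i<\deg q_1$, generate $\mathcal B$ as a module over $\C[1/q_1]\subset\mathcal A$.

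The ring $\mathcal B$ is a principal ideal domain, and Lemma~\ref{lem:curve}(ii) shows that $\mathfrak m\mathcal B$ is the ideal of all its elements vanishing at $0$. Hence $\mathcal B=\mathcal A+\mathfrak m\mathcal B$. Nakayama's lemma, applied to the finitely generated $\mathcal A$-module $\mathcal B/\mathcal A$, gives a polynomial $c$ on $\C^n$ with
\begin{equation}\label{eq:denominator}
 c(a)=1,\qquad(c\circ\gamma)\,\mathcal B\subset\mathcal A.
\end{equation}

Put $E=\gamma^{-1}(K)$, a compact subset of $\Sigma$. The function $v_K\circ\gamma$ is subharmonic on the connected set $\Sigma$ and finite at $\infty$, so $\gamma^{-1}(\Pi(K))$ is polar. By Lemma~\ref{lem:barrier}(ii) and (P2), there is $\rho\in(0,1)$ such that the circle $|\zeta|=\rho$ misses $E$ and $c\circ\gamma$ has no zeros in $|\zeta|\le\rho$.

This circle lies in $O$. Otherwise it lies in another component $O'$ of $\widehat\C\setminus E$, and $O'\subset\D$ because $\partial\D\subset O$. By \eqref{eq:v}, $v\circ\gamma\le0$ on $\partial O'\subset E\cap\cl\D$ outside a polar set. Then (P1) gives $v\circ\gamma\le0$ on the circle, and hence $v(a)\le0$, a contradiction.

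Consequently, the function equal to $1/(c\circ\gamma)$ for $|\zeta|<\rho$ and to $0$ for $|\zeta|>\rho$ is holomorphic near the compact set $\widehat\C\setminus O\supset E$. By Runge's theorem, it is a uniform limit there of rational functions $\varphi$ whose only pole is a zero of $q_1$ in $O$. These belong to $\mathcal B$, so \eqref{eq:denominator} gives polynomials $f$ with $f\circ\gamma=(c\circ\gamma)\varphi$. The functions $f\circ\gamma$ tend uniformly to $1$ on $E\cap\{|\zeta|<\rho\}$ and to $0$ on the rest of $E$. The first of these sets contains $0$ and is mapped into $B$, which proves the lemma.
\end{proof}

\subsection{The weight}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
It suffices to find $\Psi\in C^\infty(\C^n)\cap\calL_\tau^+$ such that
\begin{equation}\label{eq:goal}
 F_\tau(a)=\Psi(a)<F_\delta(a)\qquad(\delta>\tau).
\end{equation}
Indeed, $[\tau,\infty)\subset\Lambda(K,\psi)$, and \eqref{eq:trichotomy} then forces $\tau=\min\Lambda(K,\psi)$. By Lemma~\ref{lem:reduction} we may assume that $K=\wt K$ when proving \eqref{eq:goal}. If $n=1$, this set is polynomially convex and Theorem~\ref{thm:radial} applies. Let $n\ge2$, and use the notation above.

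\emph{Construction.}
Embed $\C^n$ in $\mathbb P^n$ by $z\mapsto[1:z]$, and write $[Z_0:\dots:Z_n]$ for homogeneous coordinates. The closure $\cl X$ is the image of $\widehat\C$ under $[q_1:1:q_2:\dots:q_n]$. It is an algebraic curve with $\cl X\cap\C^n=X$, and it meets the hyperplane $Z_1=0$ only at $\gamma(\infty)=0$. Choose homogeneous polynomials $P_1,\dots,P_m$ of a common degree $k$ whose common zero set is $\cl X$, and put
\[
 \Theta(z)=\frac1{2k}\log\Bigl(|z_1|^{2k}+\sum_{i=1}^m|P_i(1,z)|^2\Bigr).
\]
The only common zero of $Z_1,P_1,\dots,P_m$ in $\mathbb P^n$ is the origin of $\C^n$. Hence $\Theta$ is plurisubharmonic, is smooth off $0$, and tends to $-\infty$ at $0$, and $\Theta-\log\norm z$ is bounded for $\norm z\ge1$. Choose $s<\log|a_1|$ with $\{\Theta\le s\}\subset\Int K$, and define
\[
 \Psi=\tau\chi_s(\Theta)\in C^\infty(\C^n)\cap\calL_\tau^+.
\]
The function $u_0=\tau\log|z_1|$ satisfies $u_0\le\tau\Theta\le\Psi$. We have $u_0(a)=\Psi(a)$ and $u_0<\Psi$ off $X$.

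\emph{Regularity at $\tau$.}
The function
\[
 \varphi=F_\tau\circ\gamma+\tau\log|q_1|
\]
is subharmonic on $\C\setminus\{q_1=0\}$. It is bounded above near the zeros of $q_1$, because $F_\tau\in\calL_\tau$ and $|q_1|\norm\gamma$ is bounded there. So it extends subharmonically to $\C$. The bounded open set $W=\{|q_1|<e^{-s}\}$ contains $0$. On $\partial W$ we have $\Theta\circ\gamma=s$. Thus $\gamma(\partial W)$ lies in $\Int K$, where $F_\tau=\Psi$, and so $\varphi=0$ on $\partial W$. The maximum principle gives $\varphi(0)\le0$, that is,
\[
 F_\tau(a)\le\tau\log|a_1|=\Psi(a).
\]
Equality holds because $\Psi$ is a competitor.

\emph{Irregularity after $\tau$.}
Take $f$ from Lemma~\ref{lem:polynomial}, with $\eta<1/4$ so small that $\max_Kv+\log\eta<0$. Put
\[
 G=\frac{v+\log|f|-1/2}{1+\deg f}\in\calL_1,\qquad B'=B\cap\{|f|<1+\eta\}.
\]
By \eqref{eq:v}, $G(a)>0$ and $G\le0$ on $R(K)\cap B'$. On $(K\cap X)\setminus B'=(K\cap X)\setminus B$ we have $G<0$. Lemma~\ref{lem:gap} gives $F_{\tau+h}(a)>\Psi(a)$ for small $h>0$, and monotonicity extends this to all $h>0$. This proves \eqref{eq:goal}.
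\end{proof}

To see that the interior point is needed, take $K=[0,1]\cup\{2\}\subset\C$ and $a=2$. For $\Psi\in C^\infty(\C)\cap\calL_\tau^+$, the function $F_\tau-\Psi$ is nonnegative and superharmonic on $\C\setminus[0,1]$. If it vanished at $2$, then $\Psi$ would be harmonic on that domain, and hence on $\C$ by smoothness. No function in $\calL_\tau^+$ is harmonic on $\C$.

\section{Real-analytic weights}\label{sec:analytic}

We attach a Hartogs domain of finite type to a real-analytic weight. This produces bounded corrections that take over the role of strict plurisubharmonicity in the gluing argument of \cite[Theorem~4.2]{Narzillaev2026}. We use three known theorems.

\begin{enumerate}[label=\textup{(A\arabic*)}]
\item A compact real-analytic subset of $\C^N$ contains no nonconstant holomorphic curve germ (Diederich and Forn\ae ss \cite{DF1978}).
\item A real-analytic real hypersurface that contains no nonconstant holomorphic curve germ has finite D'Angelo type at each point; that is, the normalized orders of contact of holomorphic curves with it at that point are bounded (see \cite{DAngelo1993}).
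\item A smoothly bounded pseudoconvex domain $\Omega\Subset\C^N$ of finite type has property~(P): for every $M>0$ there is $\mu\in C^\infty(\cl\Omega)$ with $0\le\mu\le1$ whose complex Hessian is at least $M$ times the identity at every point of $\partial\Omega$ (Catlin \cite{Catlin1984}).
\end{enumerate}

\begin{proposition}\label{prop:P}
Let $\Psi\in\calL_\tau^+$ be real-analytic, $a\in\C^n$, and $M>0$. There are $C>0$ and a smooth function $\lambda$ on $B(a,1)$ such that $0\le\lambda\le1$ and $C\Psi+\lambda-M\norm{z-a}^2$ is plurisubharmonic on $B(a,1)$.
\end{proposition}
\begin{proof}
We first show that the real-analytic hypersurface
\[
 Y=\{(z,w)\in\C^n\times\C:|w|^2e^{2\Psi(z)}=1\}
\]
contains no nonconstant holomorphic germ $(z(\zeta),w(\zeta))$. For such a germ, $\Psi(z(\zeta))=-\log|w(\zeta)|$, so $z(\zeta)$ is nonconstant. The analytic set $\{w(\zeta)w(\zeta')=w(0)^2\}$ has positive dimension at the origin of $\C^2$. Hence it contains a nonconstant germ $(\zeta(t),\zeta'(t))$ through the origin. The germ $t\mapsto(z(\zeta(t)),z(\zeta'(t)))$ is then nonconstant and lies in
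\[
 \{(z,z')\in\C^{2n}:\Psi(z)+\Psi(z')=2\Psi(z(0))\}.
\]
This real-analytic set is compact, since $\Psi\to+\infty$ at infinity. This contradicts (A1). By (A2), $Y$ has finite type at every point.

Choose a smooth convex function $\kappa$ on $\R$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa'>0$ on $(1,\infty)$. Put
\[
 \varrho(z,w)=|w|^2e^{2\Psi(z)}+\kappa(\norm{z-a}^2)-1,\qquad\Omega=\{\varrho<0\}.
\]
The function $\varrho$ is plurisubharmonic and $\Omega$ is a bounded domain. The gradient of $\varrho$ does not vanish on $\partial\Omega$: use the $w$-derivative if $w\ne0$, and the $z$-derivatives if $w=0$. Where $\norm{z-a}>1$, the function $\varrho$ is strictly plurisubharmonic. At boundary points with $\norm{z-a}\le1$, it has the same Taylor series as the defining function of $Y$. Thus $\Omega$ is pseudoconvex of finite type.

Take $\mu$ from (A3), extend it smoothly to $\C^{n+1}$, and average it over the rotations of $w$. The properties in (A3) are preserved, and $\mu$ now depends only on $z$ and $|w|$. For $\norm{z-a}\le1$ the point $(z,e^{-\Psi(z)})$ lies on $\partial\Omega$. Define
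\[
 \lambda(z)=\mu(z,e^{-\Psi(z)}),\qquad
 b(z)=\frac{\partial}{\partial t}\mu(z,e^t)\Big|_{t=-\Psi(z)},\qquad
 C=1+\max_{\cl B(a,1)}|b|.
\]
Fix $z_0\in B(a,1)$ and write $\Psi=\operatorname{Re}H+Q+O(\norm{z-z_0}^3)$, where $H$ is a holomorphic polynomial and $Q\ge0$ is the Levi form of $\Psi$ at $z_0$, evaluated on $z-z_0$. Rotation invariance gives
\[
 \lambda(z)=\mu(z,e^{-H(z)})-b(z_0)Q(z)+O(\norm{z-z_0}^3).
\]
The first term is the composition of $\mu$ with a holomorphic graph map that sends $z_0$ to $\partial\Omega$. Its complex Hessian at $z_0$ is therefore at least $M$ times the identity. Since $(C-b(z_0))Q\ge0$, the same is true of $C\Psi+\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
If $a\in R(K)$, Lemma~\ref{lem:upper} gives $F_\delta(a)=\psi(a)$ for all $\delta\ge\tau$.

Let $a\notin R(K)$. By Lemma~\ref{lem:barrier} there are $v\in\calL_1$ and $r\in(0,1)$ with $v(a)=1$ and $v\le0$ on $R(K)\cap B(a,r)$. Choose $M$ with $Mr^2\ge2\max_{\cl B(a,r)}v$, and take $C$ and $\lambda$ from Proposition~\ref{prop:P}. The function
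\[
 u=\Psi+C^{-1}\bigl(\lambda-1-M\norm{z-a}^2+2v\bigr)
\]
is plurisubharmonic on $B(a,1)$. It is at most $\Psi$ on $\partial B(a,r)$ and on $R(K)\cap B(a,r)$. Gluing it to $\Psi$ on $B(a,r)$ gives a function in $\calL_\tau$ that is at most $\psi$ q.e.\ on $K$. By \eqref{eq:qe},
\[
 F_\delta(a)\ge F_\tau(a)\ge u(a)\ge\psi(a)+C^{-1}\qquad(\delta\ge\tau).\qedhere
\]
\end{proof}

\section{Prescribed defects}\label{sec:defect}

It remains to prove that (ii) implies (i) in Theorem~\ref{thm:defect}. We encode the Legendre transform of $d$ in the inner radii of a family of spherical shells. The planar potential below is of the type used in \cite[Lemma~6.1]{Narzillaev2026}.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Assume (ii), and put
\[
 k(t)=\sup_{h\ge0}\bigl(d(h)-th\bigr)\quad(t\ge\sigma),\qquad k(+\infty)=0.
\]
This function is convex and nonincreasing, takes values in $[0,C]$, is continuous for $t>\sigma$, and vanishes for $t\ge\beta$. Moreover,
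\begin{equation}\label{eq:legendre}
 d(h)=\inf_{\sigma<t<\beta+1}\bigl(k(t)+th\bigr)\qquad(h\ge0).
\end{equation}
Indeed, $d(h)\le k(t)+th$ by definition. For $h>0$, a supporting line of $d$ at $h$ has a slope $t_0\in[\sigma,\beta]$, and $d(h)=k(t_0)+t_0h$; now let $t\downarrow t_0$. For $h=0$, take $t>\beta$.

\emph{Construction.}
Let $w_j=1-2^{-j}$ for $j\ge0$, and define
\[
 g(w)=\sum_{j\ge0}2^{-j-1}\log\bigl(2^j|w-w_j|\bigr).
\]
Up to a constant, this is the logarithmic potential of a probability measure on $[0,1]$. It satisfies $g(1)=0$, $g(w_j)=-\infty$, and $g=\log|w|+O(1)$ at infinity. On $\C\setminus\{1\}$ it is continuous with values in $[-\infty,\infty)$, and harmonic away from the points $w_j$. Since $w_0=0$, there is $r\in(0,1)$ with $g<-\beta-1$ for $|w|\le r$.

Use coordinates $(z,w)\in\C^{n-1}\times\C$. Let $\Psi=\Psi_{\tau,0,r}$ and $a=(0,1)$, so that $\Psi(a)=0$. Choose $L$ such that $\tau\log L>C+\tau\log|w|$ whenever $g(w)\le0$, and put
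\[
 U=\bigl\{(z,w):\norm z<L,\ g(w)<-\sigma,\ \tau\log|w|+k(-g(w))<\Psi(z,w)\bigr\}.
\]
This set is open and bounded, and it contains $(z,w_j)$ whenever $0<\norm z<L$. Hence $K=\cl U$ is a non-pluripolar compact set containing $a$. Let $\psi=\Psi|_K$, so that $\tau\in\Lambda(K,\psi)$. Fix $h\ge0$; terms with coefficient $h$ are omitted when $h=0$.

\emph{The lower bound.}
The function
\[
 u_h(z,w)=\tau\log|w|+hg(w)+d(h)\in\calL_{\tau+h}
\]
is at most $\Psi$ on $U$, by the definition of $k$. By continuity it is at most $\Psi$ on $K\setminus\{w=1\}$. Thus \eqref{eq:qe} gives $F_{\tau+h}(a)\ge u_h(a)=d(h)$.

\emph{The upper bound.}
Since $U$ is open, $F_{\tau+h}\le\Psi$ on $U$. Fix $t\in(\sigma,\beta+1)$ and a point $w$ with $g(w)=-t$. Then $|w|>r$, so $\Psi(z,w)=\tau\log\norm{(z,w)}$ is strictly increasing in $\norm z$. It equals $\tau\log|w|+k(t)$ at some radius $\rho\in[0,L)$. The spheres $\{\norm z=\rho'\}\times\{w\}$ with $\rho<\rho'<L$ lie in $U$. Applying the maximum principle in $z$ and letting $\rho'\downarrow\rho$, we obtain
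\[
 F_{\tau+h}(0,w)\le\tau\log|w|+k(t)\qquad\text{whenever }g(w)=-t.
\]
On the open set $W=\{w\ne1:g(w)>-t\}\subset\{|w|>r\}$, the function
\[
 F_{\tau+h}(0,w)-\tau\log|w|-hg(w)
\]
is subharmonic and bounded above. Its upper limit at each finite boundary point other than $1$ is at most $k(t)+th$. By (P1), it is at most $k(t)+th$ on $W$.

Since $g(1)=0>-t$, the complement of $W$ is thin at $1$. Taking means over the circles given by (P2) yields $F_{\tau+h}(a)\le k(t)+th$. By \eqref{eq:legendre}, $F_{\tau+h}(a)\le d(h)$. Thus $F_{\tau+h}(a)-\psi(a)=d(h)$ for all $h\ge0$, and the case $h=0$ shows that $\tau$ is regular at $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahn}
H.~Ahn, \emph{Characterization of continuity of Siciak--Zaharjuta extremal functions on compact Hermitian manifolds}, arXiv:2604.01885.

\bibitem{Alan2019}
M.~A. Alan, article on weighted regularity (2019). Its statements and their numbering are quoted here from \cite{Narzillaev2026}.

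\bibitem{BedfordTaylor1982}
E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{Catlin1984}
D.~Catlin, \emph{Global regularity of the $\bar\partial$-Neumann problem}, Proc. Sympos. Pure Math. \textbf{41}, Amer. Math. Soc., 1984, 39--49.

\bibitem{DAngelo1993}
J.~P. D'Angelo, \emph{Several Complex Variables and the Geometry of Real Hypersurfaces}, CRC Press, 1993.

\bibitem{DF1978}
K.~Diederich and J.~E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. \textbf{107} (1978), 371--384.

\bibitem{Klimek1991}
M.~Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{Narzillaev2021}
N.~Kh. Narzillaev, \emph{Delta-extremal functions in $\C^n$}, J. Sib. Fed. Univ. Math. Phys. \textbf{14} (2021), 389--398.

\bibitem{Narzillaev2026}
N.~Kh. Narzillaev, \emph{Weighted regularity and plurithinness in $\C^n$}, arXiv:2609.23530.

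\bibitem{Nguyen}
N.~C. Nguyen, \emph{Regularity of the Siciak--Zaharjuta extremal function on compact K\"ahler manifolds}, arXiv:2305.04171.

\bibitem{Ransford1995}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Sadullaev2016}
A.~Sadullaev, \emph{Pluriregular compacts in $\mathbb P^n$}, Contemp. Math. \textbf{662}, Amer. Math. Soc., 2016, 145--156.

\end{thebibliography}
\end{document}
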